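\documentclass{amsart}
\usepackage{amssymb}
\usepackage[margin=1.3in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\Ev}{\mathsf{Ev}}
\newcommand{\st}{\mathsf{st}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator*{\colim}{colim}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prob*}{Problem}
\newtheorem*{thmA}{Theorem \ref{thm:duality}}
\newtheorem*{thmB}{Theorem \ref{thm:evasion}}
\newtheorem*{thmC}{Theorem \ref{thm:completion}}
\newtheorem*{corD}{Corollary \ref{cor:two}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Unstable Alexander duality for pursuit and evasion}
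\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Alexander Duality recovers the homology of the gaps in a coverage region, which is too little to decide whether an evader can move through them. This paper gives a duality for the gaps themselves. To a compact set in a manifold we attach the space of continuous strategies for avoiding finitely many pursuers confined to that set. This space depends only on the abstract set and a homotopy class of maps between configuration spaces. In a simply connected manifold of dimension at least three, it is the Bousfield--Kan completion of the complement, for every compact set and in every codimension. For a polyhedron in a surface, it is the complement itself. A parametrized version recovers the whole space of evasion paths for tame coverage regions whose gaps are planar or nilpotent. The main new tool is a computation of the limit of the Goodwillie tower of the identity on disconnected spaces. Two pursuers always suffice to decide whether an evasion path exists, and in Euclidean space existence is decided by a quadratic equation in \v{C}ech cohomology.
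\end{abstract}
\maketitle

\section{Introduction}
A network of moving sensors covers, at each time $t$, a closed subset $C_t$ of an $n$-manifold $M$. An evader wins by moving continuously while never entering $C_t$. Assemble the sets $C_t$ into a \textit{coverage region} $C$ inside the space-time $E=\R\times M$. The winning motions, or \textit{evasion paths}, are then the sections of $E-C\to\R$. The sensors observe $C$ rather than its complement, and they do not know their coordinates.

Ghrist and Krishnan \cite{GK} trace the difficulty of this problem to a missing duality. Evasion paths are governed by the unstable homotopy type of $E-C$ over time, whereas the dualities of Alexander and Spanier--Whitehead relate only stable homotopy types. They repair this at the level of path components, by placing positive cones in homology and cohomology. They leave open the topology of the space of all evasion paths, about which Adams and Carlsson also ask \cite{AC}.

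\begin{prob*}
Is there an unstable duality that recovers the homotopy type of $E-C$, and with it the space of evasion paths, from a coordinate-free description of $C$?
\end{prob*}

We construct such a duality. It is exact for polyhedra in surfaces, and exact up to nilpotent completion in higher dimensions. The coordinate-free description that we use cannot determine the uncompleted complement in general [Example \ref{eg:knot}].

\subsection{Background}
The first criteria for evasion were homological \cite{dSG,AC}. They are necessary but not sufficient, and no invariant of the fiberwise homotopy type of $C$ is both \cite{AC}. Sharp criteria use more: alpha complexes and rotation data in the plane \cite{AC}, positive cones for connected $C$ \cite{GK}, or cup products on the boundary of a smooth $C$ \cite{CF}. The space of evasion paths has been studied through homotopy limits and homotopy groups of the uncovered region \cite{CF,CFM}, but that region is the unknown of the problem. The program of recovering cup products on the complement from the embedding is Carlsson's \cite{Ca}. Arone and Jin \cite{AJ} introduced the quadratic stage of the Goodwillie tower as an obstruction to evasion, and showed that it separates the examples of \cite{AC}.

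The closest approach to a duality comes from manifold calculus \cite{We}. Tillmann and Weiss \cite{TW} ask whether $M-A$ is the homotopy limit of the spaces $M-T$, as $T$ runs over the finite subsets of $A$. They prove this for submanifolds of codimension at least three, and Tillmann \cite{Ti} does so for simplicial complexes of that codimension. They ask what survives in lower codimension, and observe that for a knot the comparison map factors through the Bousfield--Kan completion $\Z_\infty$. Krannich and Kupers make related observations about homology spheres and closed manifolds \cite{KK2}, and prove that embedding calculus converges for surfaces \cite{KK1}. H.~Jin \cite{Ji} attaches polynomial approximations of complements to the stages of the embedding tower and recovers Milnor invariants. Evasion is a problem in codimension at most one, since a coverage region is meant to disconnect the ambient space.

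We borrow two facts from this literature. A polynomial functor of $M-A$ is polynomial in $A$ \cite{TW}, and the Goodwillie tower of a connected space converges to its Bousfield--Kan completion \cite{AK}. For a submanifold with connected complement, our duality is what these facts lead one to expect. Disconnected complements need a new argument. Even for the space $S^0$, convergence of the tower at the prime $2$ appears in \cite[Remark 2.2.24]{Ne} as a consequence of a conjecture.

\subsection{Contributions}
Replace a compact set $A\subset M$ by finitely many pursuers that roam in $A$ and switch on and off. A \textit{strategy} chooses, continuously in the state of the pursuers, a point of $M$ that no active pursuer occupies. Strategies form a space $\D(A)$, our version of the homotopy limit in \cite{TW}. It depends only on the abstract space $A$ and on the homotopy class of the map from configurations in $A$ to configurations in $M$ [Proposition \ref{prop:invariance}]. Standing still outside $A$ is a strategy, so there is a map $M-A\to\D(A)$. The main result identifies it.

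\begin{thmA}
For every compact subset $A$ of a simply connected manifold $M$ of dimension $n\geqslant3$, the map $M-A\to\D(A)$ is Bousfield--Kan completion on each component:
\[
\D(A)\simeq\coprod_{V\in\pi_0(M-A)}\Z_\infty V .
\]
If $M$ is not simply connected, the same holds equivariantly on its universal cover.
\end{thmA}

For a polyhedron in a surface no completion is needed [Theorem \ref{thm:surface}]. The construction extends to coverage regions over a parameter space of any finite dimension. Write $\Ev(C)$ for the space of evasion paths.

\begin{thmB}
For a tame coverage pair, $\Ev(C)\to\D(C)$ is an equivalence if $n=2$, or if $n\geqslant3$, $M$ is simply connected, and every gap is nilpotent. Without the nilpotence hypothesis, $\D(C)$ is the homotopy limit of the completed uncovered regions.
\end{thmB}

The new ingredient is a statement about the Goodwillie tower $\{P_m\}$ of the identity functor.

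\begin{thmC}
For every space $X$, with components $X_i$, we have $\lim_mP_mX\simeq\coprod_i\Z_\infty X_i$.
\end{thmC}

One pursuer sees the classical duality [Example \ref{eg:one}]. A second one settles existence, with no hypothesis of connectedness, tameness, or nilpotence.

\begin{corD}
A coverage pair over $\R$ admits an evasion path if and only if it admits a strategy against two pursuers.
\end{corD}

In Euclidean space, existence is decided by a quadratic equation in $H^{n-1}C$. Its coefficients come from a single cohomology class on the space of pairs of distinct covered points [Theorem \ref{thm:quadratic}]. We now fix conventions and state the results that we quote.

\subsubsection{Topology}
Throughout, $M$ is a connected PL $n$-manifold without boundary. Let $M^+$ be $M$ if $M$ is compact, and its one-point compactification otherwise. Limits and colimits of spaces are taken in the $\infty$-category $\cS$ of spaces, so they are homotopy limits and colimits. An \textit{equivalence} is a weak homotopy equivalence. A map is \textit{$N$-connected} if its homotopy fibers are $(N-1)$-connected. A \textit{base} is a locally compact, separable, metrizable space of finite covering dimension.

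Let $X_I$ be a diagram of $1$-types indexed by the nonempty finite subsets $I\subset\N$. Its limit is the groupoid of \textit{descent data}. An object consists of points $x_i\in X_{\{i\}}$ and path classes $g_{ij}$ from $x_i$ to $x_j$ in $X_{\{i,j\}}$, for $i<j$, with $g_{ij}g_{jl}=g_{il}$ in $X_{\{i,j,l\}}$. A morphism is a compatible family of path classes in the spaces $X_{\{i\}}$.

\subsubsection{Sheaves}
Sheaves take values in $\cS$. We write $\Gamma(Y;\cF)$ for the sections of the pullback of $\cF$ to $Y$. The following hold on a base $Y$ of dimension at most $d$.
\begin{enumerate}
\item[(S1)] Equivalences are detected on stalks. A map that is $N$-connected on stalks is $(N-d)$-connected on global sections \cite[\S7.2.1 and Theorem 7.2.3.6]{HTT}.
\item[(S2)] Pushforward along a proper map $p$ of bases commutes with pullback. In particular $(p_*\cF)_b\simeq\Gamma(p^{-1}b;\cF)$ \cite[Corollary 7.3.1.18]{HTT}.
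\item[(S3)] On compact subsets $K\subset Y$, the functor $\Gamma(K;\cF)$ sends filtered intersections to colimits and satisfies descent for finite closed covers \cite[Theorem 7.3.4.9]{HTT}.
\end{enumerate}
A functor $G:\cS\to\cS$ is \textit{finitary} if it preserves filtered colimits. For such $G$, let $G\cF$ be the sheafification of $O\mapsto G(\cF(O))$. Its stalks are $G(\cF_y)$. By (S1) this construction commutes with pullback, and so it preserves local constancy.

\subsubsection{Calculus}
A functor is \textit{$m$-excisive} if it takes strongly cocartesian $(m+1)$-cubes to cartesian cubes. Let $P_m$ be the $m$-excisive approximation to the identity of $\cS$, and put $X^\wedge=\lim_mP_mX$.
\begin{enumerate}
\item[(C1)] The functor $P_m$ is finitary, and $\id\to P_m$ is the universal map to an $m$-excisive functor. An $m$-excisive functor is $(m+1)$-excisive. A functor of two variables that is $m$-excisive in each has a $2m$-excisive diagonal \cite{G2,G3}, \cite[\S\S6.1.1, 6.1.3]{HA}.
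\item[(C2)] If $X$ is simply connected, then $X\to P_mX$ is $m$-connected \cite[Example 4.3]{G2}, \cite[\S1]{G3}.
\item[(C3)] If $X$ is connected, then $X\to X^\wedge$ is the completion $X\to\Z_\infty X$ \cite{AK}. This map is an equivalence for nilpotent $X$. For a finite connected graph $X$, the space $\Z_\infty X$ is aspherical and its fundamental group is the pro-nilpotent completion of $\pi_1X$ \cite[IV.5.3]{BK}.
\end{enumerate}

\subsection{The Formal Problem}

\begin{defn}
A \textit{coverage pair} over a base $B$ is a pair $(E,C)$, where $E=B\times M$ and $C\subset E$ is closed and proper over $B$. The \textit{gaps} are the components of the spaces $M-C_b$. Let $\cU$ be the sheaf of sections of $E-C$, and put $\Ev(C)=\Gamma(B;\cU)$.
\end{defn}

The stalks of $\cU$ are the spaces $M-C_b$ [Lemma \ref{lem:sections}]. A coverage pair over $\R^q$ in the sense of \cite{GK} becomes one of ours, with $M=S^n$, when $\infty$ is added to every fiber of $C$. We do not assume that $C$ or its fibers are connected. When $B$ is a point, we identify $C$ with a compact subset $A\subset M$.

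\begin{defn}
A coverage pair is \textit{tame} if $B$ is a locally finite simplicial complex and, over each open simplex $\sigma$, the pair $(E,C)$ is fiberwise homeomorphic to $\sigma\times(M,A_\sigma)$ for a compact polyhedron $A_\sigma\subset M$.
\end{defn}

Semialgebraic pairs over a compact base are tame, by Hardt's triviality theorem. This includes finitely many ball-shaped sensors on piecewise polynomial trajectories over a compact time interval.

\section{Strategies}

\subsection{Patrols}
\begin{defn}
A \textit{$k$-patrol} on a compact base $A$ is a function $f:A\to[0,1]$ that is nonzero at no more than $k$ points. Let $R_k(A)$ be the set of $k$-patrols, topologized by the Hausdorff distance between the sets $\{(x,t):t\leqslant f(x)\}\subset A\times[0,1]$.
\end{defn}

The points where $f\neq0$ are the pursuers, and those where $f=1$ are the \textit{active} ones. For nonempty $A$, the space $R_k(A)$ is a continuous image of $(A\times[0,1])^k$, hence compact; $R_k(\varnothing)$ is a point. The patrols with exactly $j$ pursuers form a space locally homeomorphic to $(A\times(0,1])^j$. So $R_k(A)$ has finite dimension, by the countable sum theorem. Extension by zero embeds $R_k(A)$ in $R_k(A')$ when $A\subset A'$.

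For a coverage pair, let $R_k(C)\subset B\times R_k(M^+)$ be the closed subspace of those $(b,f)$ with $f$ supported in $C_b$. The projection $p:R_k(C)\to B$ is proper, with fibers $R_k(C_b)$. The space $R_k(C)$ is a quotient of the disjoint union of $B$ and the $k$-fold fiber power of $C\times[0,1]$ over $B$. It therefore depends only on $C$ as an abstract space over $B$.

\begin{defn}
Let $\cW$ be the sheaf of sections of the open set
\[
W=\{(f,x):f(x)<1\}\subset R_k(M^+)\times M .
\]
The spaces of \textit{$k$-strategies} and of \textit{strategies} are
\[
\D_k(C)=\Gamma(R_k(C);\cW),\qquad\D(C)=\lim_k\D_k(C).
\]
\end{defn}

Concretely, a $k$-strategy is a continuous map $s:R_k(C)\to M$ such that $s(b,f)$ is never an active pursuer of $f$. The restrictions $\D_{k+1}(C)\to\D_k(C)$ are Kan fibrations [Lemma \ref{lem:sections}]. So a strategy is a rule defined on all patrols and continuous on each $R_k(C)$.

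The stalk of $\cW$ at $f$ is $M-f^{-1}(1)$. Isotopy extension gives the following.
\begin{enumerate}
\item[($*$)] Along a path of patrols whose active set moves by an isotopy in $M$, the family $W$ is a trivial bundle. Hence $G\cW$ is locally constant along that path for every finitary $G$.
\end{enumerate}

An evasion path gives a strategy that ignores the patrol. This defines a map $p^*\cU\to\cW$ on $R_k(C)$, hence a map $\Ev(C)\to\D(C)$, and more generally a map of sheaves
\begin{equation}\label{eq:unit}
G\cU\to p_*G\cW
\end{equation}
on $B$ for every finitary $G$.

\subsection{Forgetting coordinates}
\begin{defn}
Let $C$ be a base with a proper map to $B$. A \textit{formal embedding} $\beta$ of $C$ in $M$ is a family of maps $R_k(C)\to R_k(M^+)$, compatible in $k$, such that $\beta(b,f)$ is supported in $M$ and takes each nonzero value exactly as often as $f$ does. A \textit{formal isotopy} is a homotopy through formal embeddings.
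\end{defn}

An embedding over $B$ is a formal embedding. The definition of strategies makes sense for any formal embedding, with $\D_k(\beta)=\Gamma(R_k(C);\beta^*\cW)$. Our coordinate-free description of a coverage region is the abstract space $C$ over $B$, together with its formal isotopy class.

\begin{prop}\label{prop:invariance}
A formal isotopy from $\beta_0$ to $\beta_1$ induces equivalences $\D_k(\beta_0)\simeq\D_k(\beta_1)$ compatible in $k$, and hence an equivalence $\D(\beta_0)\simeq\D(\beta_1)$.
\end{prop}
\begin{proof}
Fix $(b,f)$. The number of pursuers in $\beta_t(b,f)$ is independent of $t$, so their positions and values vary continuously. The values lie in a finite set and are therefore constant. Thus the active set moves by an isotopy. By ($*$) and Lemma \ref{lem:homotopy}, both restriction maps from $\Gamma(R_k(C)\times[0,1];\beta^*\cW)$ are equivalences.
\end{proof}

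\section{Completion}
We compute $X^\wedge$ for disconnected $X$. The first step assigns a component of $X$ to each point of $X^\wedge$. The other steps show that the remaining components do not contribute to the fiber of this assignment.

\subsection{Detecting components}
\begin{lem}\label{lem:rho}
The natural map $X\to\pi_0X$ extends to a natural map $\rho:P_2X\to\pi_0X$.
\end{lem}
\begin{proof}
Model spaces by simplicial sets, and let $LX=\Z[X]$ be the free simplicial abelian group. The functor $L$ is $1$-excisive, so $X\to LX$ extends to a natural map $h:P_2X\to LX$.

The functor $X\mapsto L(X\times X)$ is $2$-excisive by (C1). The two natural maps $LX\to L(X\times X)$ given by $a\mapsto\Delta_*a$ and $a\mapsto a\otimes a$ agree on $X$. By the universal property, they agree up to homotopy after composing with $h$. Likewise, the augmentation $LX\to\Z$ equals $1$ on $X$, and hence on the image of $h$.

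Let $\sum_ia_i[i]\in\pi_0LX=\Z[\pi_0X]$ lie in the image of $h$. Then $a_i^2=a_i$ for all $i$, and $\sum_ia_i=1$. So this element belongs to the basis $\pi_0X$.
\end{proof}

\begin{lem}\label{lem:S0}
The map $S^0\to(S^0)^\wedge$ is an equivalence.
\end{lem}
\begin{proof}
For any $X$, the cube of joins $I\mapsto X*I$, for $I\subset\{0,\dots,j\}$, is strongly cocartesian. Hence $P_mX\simeq\lim_{I\neq\varnothing}P_m(X*I)$ when $j\geqslant m$. Passing to the limit over $j$ and $m$ gives the formula
\[
X^\wedge\simeq\lim_I\,(X*I)^\wedge
\]
of Eldred \cite{El}, where $I$ runs over the nonempty finite subsets of $\N$.

Take $X=S^0=\{0,1\}$. Then $S^0*I$ is a connected graph. By (C3) its completion is aspherical. The map to the completion is injective on $\pi_1$, because free groups are residually nilpotent. That map is an equivalence for $|I|\leqslant2$, when the graph is an arc or a circle. So $(S^0)^\wedge$ is the discrete set of families $(g_{ij})$, where $g_{ij}$ is a path class in $S^0*\{i,j\}$ between the two cone points and $g_{ij}g_{jl}=g_{il}$ holds in $S^0*\{i,j,l\}$.

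Let $y_i$ be the path from $0$ to $1$ through the $i$th cone point. The edges at $0$ identify $g_{ij}$ with a loop $(y_iy_j^{-1})^{a_{ij}}$, for an integer $a_{ij}$. The loops $u=y_iy_j^{-1}$ and $v=y_jy_l^{-1}$ freely generate $\pi_1(S^0*\{i,j,l\})$, and the condition reads
\[
u^{a_{ij}}v^{a_{jl}}=(uv)^{a_{il}} .
\]
Abelianizing shows that all the $a_{ij}$ equal one integer $a$. Comparing reduced words shows that $u^av^a=(uv)^a$ exactly when $a\in\{0,1\}$. These two solutions are the images of the two points of $S^0$.
\end{proof}

\subsection{Separating components}
\begin{lem}\label{lem:product}
The canonical map $(X\times Y)^\wedge\to X^\wedge\times Y^\wedge$ has a left homotopy inverse.
\end{lem}
\begin{proof}
Taking the $m$-excisive approximation in each variable gives the universal map from a functor of two variables to one that is $m$-excisive in each \cite[\S6.1.3]{HA}. Approximation preserves finite products and constant functors, so it turns $X\times Y$ into $P_mX\times P_mY$. The functor $P_m(X\times Y)$ is $m$-excisive in each variable, since the product with a fixed space preserves pushouts. Thus $X\times Y\to P_m(X\times Y)$ extends, uniquely up to contractible choice, to a natural map
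\[
\mu_m:P_mX\times P_mY\to P_m(X\times Y).
\]
By uniqueness these form a map of towers. Let $\mu$ be its limit.

The functor $Z\mapsto P_m(Z\times Z)$ is $2m$-excisive by (C1). Consider the two composites
\[
P_{2m}Z\to P_mZ\rightrightarrows P_m(Z\times Z),
\]
in which the second map is $P_m(\Delta)$ or $\mu_m\circ\Delta$. They agree on $Z$, compatibly in $m$, so by the universal property they agree as maps of towers. In the limit, $\Delta^\wedge\simeq\mu\circ\Delta$. Now take $Z=X\times Y$, with projections $p_X$ and $p_Y$. Naturality of $\mu$ gives
\[
\id=(p_X\times p_Y)^\wedge\circ\Delta^\wedge\simeq(p_X\times p_Y)^\wedge\circ\mu\circ\Delta\simeq\mu\circ(p_X^\wedge,p_Y^\wedge).\qedhere
\]
\end{proof}

\begin{thm}\label{thm:completion}
For every space $X$, with components $X_i$, the natural map $\coprod_iX_i^\wedge\to X^\wedge$ is an equivalence. Hence $X^\wedge\simeq\coprod_i\Z_\infty X_i$.
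\end{thm}
\begin{proof}
The composite $X^\wedge\to P_2X\to\pi_0X$ [Lemma \ref{lem:rho}] splits $X^\wedge$ into unions of components $Y_i$, indexed by $i\in\pi_0X$. By naturality $X_i^\wedge$ maps to $Y_i$. We fix $i$ and show that this map is an equivalence.

Let $\iota:X_i\to X$ be the inclusion. Let $r:X\to X_i$ be a retraction, say the one collapsing all other components to a point. Let $\chi:X\to S^0$ be $0$ on $X_i$ and $1$ elsewhere. Define
\[
\varphi:X\times S^0\to X,\qquad\varphi(x,0)=\iota r(x),\qquad\varphi(x,1)=x .
\]
Then $\varphi\circ(\id,\chi)=\id$ and $\varphi\circ(\id,0)=\iota r$.

By Lemma \ref{lem:S0} and naturality of $\rho$, the map $\chi^\wedge$ sends $Y_i$ to the point $0$ of $(S^0)^\wedge\simeq S^0$. So the two maps
\[
(\id,\chi)^\wedge,\ (\id,0)^\wedge:Y_i\to(X\times S^0)^\wedge
\]
become homotopic in $X^\wedge\times(S^0)^\wedge$. They are therefore homotopic [Lemma \ref{lem:product}]. Composing with $\varphi^\wedge$ shows that the inclusion $Y_i\subset X^\wedge$ is homotopic to the restriction of $\iota^\wedge r^\wedge$. This homotopy stays in $Y_i$, which is a union of components. Since also $r^\wedge\iota^\wedge=\id$, the map $\iota^\wedge:X_i^\wedge\to Y_i$ is an equivalence. The last claim follows from (C3).
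\end{proof}

\section{Alexander Duality}

\subsection{Polynomial functors of the complement}
Fix $k\geqslant1$ and a finitary functor $G$. For compact $A\subset M$, put
\[
F(A)=G(M-A),\qquad F_k(A)=\Gamma(R_k(A);G\cW).
\]
Constant sections give a map $\eta_A:F(A)\to F_k(A)$, natural in $A$. By (S2), the stalk of (\ref{eq:unit}) at $b$ is $\eta_{C_b}$. Given sets $A_i$, we write $A_I=\bigcap_{i\in I}A_i$.

\begin{lem}\label{lem:properties}
The functors $F$ and $F_k$ have the following properties.
\begin{enumerate}
\item Both send filtered intersections to colimits.
\item Both send the inclusion of a compact polyhedron in a regular neighborhood to an equivalence.
\item The map $\eta_A$ is an equivalence if $A$ is a disjoint union of at most $k$ PL $n$-discs.
\item Let $j\geqslant k$, and let $A_0,\dots,A_j$ be compact sets with $A_i\cup A_l=A$ for all $i\neq l$. Then $F_k(A)\simeq\lim_{I\neq\varnothing}F_k(A_I)$. The same holds for $F$ if $G$ is $k$-excisive.
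\end{enumerate}
\end{lem}
\begin{proof}
(1) For $F$, the complements form a filtered union of open sets and $G$ is finitary. For $F_k$, the functor $R_k$ preserves intersections and (S3) applies.

(2) Let $N$ be a regular neighborhood of $A$. The inclusion $M-N\subset M-A$ is an equivalence, which settles the claim for $F$. The space $N$ is a mapping cylinder over $A$. Shrinking the cylinder coordinate gives an isotopy of embeddings $h_\lambda:N\to N$, for $0<\lambda\leqslant1$, with $h_1=\id$ and with nested images that intersect in $A$. It induces an isotopy of $R_k(N)$ in itself, along whose tracks $G\cW$ is locally constant by ($*$). So $F_k(N)\to F_k(h_\lambda N)$ is an equivalence [Lemma \ref{lem:homotopy}]. Let $\lambda\to0$ and use (1).

(3) By (2) we may replace $A$ by the set $Z$ of centers of the discs. Since $|Z|\leqslant k$, we have $R_k(Z)=[0,1]^Z$. The isotopy $f\mapsto1-\lambda(1-f)$, for $0<\lambda\leqslant1$, preserves active sets. Its images intersect in the constant patrol $1$. By Lemma \ref{lem:homotopy} and (S3), the map from $F_k(Z)$ to the stalk $G(M-Z)$ at this patrol is an equivalence. Its composite with $\eta_Z$ is the identity.

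(4) The sets $A-A_i$ are pairwise disjoint, and there are more than $k$ of them. So every $k$-patrol on $A$ is supported in some $A_i$. Thus the sets $R_k(A_i)$ form a closed cover of $R_k(A)$ with intersections $R_k(A_I)$, and (S3) applies. The open sets $M-A_i$ intersect pairwise in $M-A$, so the cube $I\mapsto M-A_I$, with initial vertex $M-A$, is strongly cocartesian. This gives the claim for $F$.
\end{proof}

We use the following way of cutting a handle, from \cite[\S5]{We}. Let $A\subset M$ be a compact PL $n$-submanifold with a handle decomposition ordered by index. Suppose its last handle $D^j\times D^{n-j}$ has index $j\geqslant1$. Choose open PL discs $e_0,e_1,\dots$ with disjoint closures in the interior of $D^j$, and put
\begin{equation}\label{eq:cut}
A_i=A-(e_i\times D^{n-j}).
\end{equation}
Any two of the $A_i$ have union $A$. For finite $I\neq\varnothing$, the submanifold $A_I$ has a handle decomposition in which the last handle of $A$ is replaced by $|I|-1$ handles of index $j-1$.

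\begin{prop}\label{prop:descent}
If $G$ is finitary and $k$-excisive, then $\eta_A$ is an equivalence for every compact $A\subset M$. Hence $G\cU\to p_*G\cW$ is an equivalence for every coverage pair.
\end{prop}
\begin{proof}
Every compact set is a filtered intersection of compact PL $n$-submanifolds. By Lemma \ref{lem:properties}(1), we may assume that $A$ is such a submanifold. Induct on the top index $j$ of a handle decomposition, and then on the number $r$ of handles of index $j$.

If $j=0$ and $r\leqslant k$, use Lemma \ref{lem:properties}(3). If $j=0$ and $r>k$, obtain $A_0,\dots,A_k$ by deleting a different disc from $A$ in each case. If $j\geqslant1$, define $A_0,\dots,A_k$ by (\ref{eq:cut}). In both of these cases, $\eta_{A_I}$ is an equivalence for $I\neq\varnothing$ by induction. So $\eta_A$ is an equivalence by Lemma \ref{lem:properties}(4). The last claim follows from (S1).
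\end{proof}

\begin{cor}\label{cor:two}
For a coverage pair over a base of dimension at most one, $\Ev(C)\neq\varnothing$ if and only if $\D_2(C)\neq\varnothing$.
\end{cor}
\begin{proof}
An evasion path gives a $2$-strategy. Conversely, Proposition \ref{prop:descent} and Lemma \ref{lem:rho} give maps
\[
\D_2(C)\to\Gamma(R_2(C);P_2\cW)\simeq\Gamma(B;P_2\cU)\to\Gamma(B;\pi_0\cU).
\]
The map $\cU\to\pi_0\cU$ is $1$-connected on stalks. By (S1), every global section of $\pi_0\cU$ lifts to $\cU$.
\end{proof}

\subsection{Dimension at least three}
\begin{prop}\label{prop:limit}
Suppose $M$ is simply connected and $n\geqslant3$. For every coverage pair there is an equivalence
\[
\D(C)\simeq\lim_m\Gamma(B;P_m\cU)
\]
compatible with the maps from $\Ev(C)$.
\end{prop}
\begin{proof}
Consider the following maps, which are compatible in $k$ and $m$ and with the maps from $\Ev(C)$:
\[
\D_k(C)=\Gamma(R_k(C);\cW)\longrightarrow\Gamma(R_k(C);P_m\cW)\longleftarrow\Gamma(B;P_m\cU).
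\]
The stalks of $\cW$ are complements of finite sets in $M$, and so are simply connected. By (C2) and (S1), the left map is $(m-\dim R_k(C))$-connected. For fixed $k$, it therefore becomes an equivalence in the limit over $m$. The right map is an equivalence for $k\geqslant m$ [Proposition \ref{prop:descent}]. For fixed $m$, it therefore becomes an equivalence in the limit over $k$. Take the limit over both indices.
\end{proof}

\begin{thm}\label{thm:duality}
Let $A\subset M$ be compact and let $n\geqslant3$. If $M$ is simply connected, then there are equivalences
\[
\D(A)\simeq(M-A)^\wedge\simeq\coprod_{V\in\pi_0(M-A)}\Z_\infty V
\]
under $M-A$. In general, let $\pi=\pi_1M$ and let $\widetilde U$ be the preimage of $M-A$ in the universal cover. Then $\D(A)$ is the homotopy orbit space $(\widetilde U^\wedge)_{h\pi}$, under $M-A\simeq\widetilde U_{h\pi}$. In particular, $M-A\to\D(A)$ is an equivalence if and only if $V\to\Z_\infty V$ is an equivalence for every component $V$ of $\widetilde U$.
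\end{thm}
\begin{proof}
The simply connected case combines Proposition \ref{prop:limit}, for $B$ a point, with Theorem \ref{thm:completion}.

In general, let $\widetilde\cW$ be the sheaf of sections of the preimage of $W$ in $R_k(M^+)\times\widetilde M$. Then $\widetilde\cW_{h\pi}\simeq\cW$, as one sees on stalks. Replace $G\cW$ by $(G\widetilde\cW)_{h\pi}$ and $F(A)$ by $G(\widetilde U)_{h\pi}$. Ambient isotopies lift to $\widetilde M$, so ($*$) still holds. Homotopy orbits preserve colimits. They also preserve limits over weakly contractible categories, such as punctured cubes and towers, because they are computed by the forgetful functor $\cS_{/B\pi}\to\cS$. Hence the proofs of Lemma \ref{lem:properties} and Proposition \ref{prop:descent} apply unchanged.

The stalks of $\widetilde\cW$ are complements of closed discrete sets in $\widetilde M$, so they are simply connected. The proof of Proposition \ref{prop:limit} now gives $\D(A)\simeq\lim_m(P_m\widetilde U)_{h\pi}\simeq(\widetilde U^\wedge)_{h\pi}$. Finally, a map over $B\pi$ is an equivalence exactly when it is so on homotopy fibers, and Theorem \ref{thm:completion} applies to $\widetilde U$.
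\end{proof}

\subsection{Surfaces}
Complements of finite sets in a surface are usually not nilpotent. The following lemma takes the place of (C2) and yields an exact answer, in line with \cite{KK1}.

\begin{lem}\label{lem:graph}
Attach edges $\varepsilon_0,\varepsilon_1,\dots$ to vertices of a graph $X$, and put $X_I=X\cup\bigcup_{i\in I}\varepsilon_i$. Then $X\simeq\lim_IX_I$, where $I$ runs over the nonempty finite subsets of $\N$.
\end{lem}
\begin{proof}
Represent points by vertices and path classes by reduced edge paths. A morphism between constant descent data is a reduced path lying in every $X_{\{i\}}$, and hence in $X$. So the comparison functor is fully faithful.

Let $(x_i,g_{ij})$ be a descent datum. By the cocycle condition, the $x_i$ lift to vertices $\tilde x_i$ of the tree covering their component of $X_\N$, in such a way that the segment $[\tilde x_i,\tilde x_j]$ covers $g_{ij}$. Let $z$ be the median of $\tilde x_0,\tilde x_1,\tilde x_2$. The three segments from $z$ to these points meet pairwise only at $z$.

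Fix $i$ with $\tilde x_i\neq z$. The segment $[z,\tilde x_i]$ shares its first edge with at most one of those three. So it lies in $[\tilde x_j,\tilde x_i]$ for two distinct indices $j,j'\in\{0,1,2\}$. Its image therefore lies in $X_{\{i,j\}}\cap X_{\{i,j'\}}=X_{\{i\}}$. The images of the segments $[z,\tilde x_i]$ thus give an isomorphism from a constant datum to the given one.
\end{proof}

\begin{thm}\label{thm:surface}
If $n=2$ and $A\subset M$ is a compact polyhedron, then $M-A\to\D(A)$ is an equivalence.
\end{thm}
\begin{proof}
If $A=M$, both sides are empty [Corollary \ref{cor:two}]. Otherwise, apply Lemma \ref{lem:properties} with $G=\id$. By part (2), we may take $A$ to be a compact subsurface with handles of index $0$ and $1$ only. Induct on the number of $1$-handles. If there are none, use part (3) for all large $k$.

Otherwise cut the last handle as in (\ref{eq:cut}), using infinitely many $e_i$. Take the limit of part (4) over $j$ and then over $k$. This gives $\D(A)\simeq\lim_I\D(A_I)$, where $I$ runs over the nonempty finite subsets of $\N$.

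The surface $M-A$ has no compact component, so it is equivalent to a graph. Each $M-A_i$ is obtained from it by adding a band, which up to equivalence attaches one edge. The diagram $I\mapsto M-A_I$ is strongly cocartesian, so it is equivalent to a diagram as in Lemma \ref{lem:graph}. Hence $M-A\simeq\lim_I(M-A_I)$. Each $A_I$ has fewer $1$-handles than $A$, which completes the induction.
\end{proof}

\subsection{The space of evasion paths}
For a tame pair, let $U_\sigma=\cU(\st\,\sigma)$, where $\st\,\sigma$ is the open star of the simplex $\sigma$. By Lemma \ref{lem:stars}, $U_\sigma\simeq M-C_b$ for $b\in\sigma$, and $\Ev(C)\simeq\lim_\sigma U_\sigma$.

\begin{thm}\label{thm:evasion}
Let $(E,C)$ be a tame coverage pair.
\begin{enumerate}
\item If $n=2$, then $\Ev(C)\to\D(C)$ is an equivalence.
\item If $n\geqslant3$ and $M$ is simply connected, then $\Ev(C)\to\D(C)$ is the natural map
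\[
\lim_\sigma U_\sigma\to\lim_\sigma U_\sigma^\wedge .
\]
It is an equivalence if every gap is nilpotent.
\end{enumerate}
In particular, among tame pairs with $n=2$, or with nilpotent gaps in a simply connected $M$, the homotopy type of $\Ev(C)$ is an invariant of formal isotopy.
\end{thm}
\begin{proof}
Over an open simplex $\sigma$, the trivialization identifies $R_k(C)$ with $\sigma\times R_k(A_\sigma)$ and makes $W$ a product. By (S2), the sheaf $p_*\cW$ is locally constant on $\sigma$. So are $\cU$ and $P_m\cU$. Lemma \ref{lem:stars} applies to all of these sheaves.

(1) Interchanging limits gives $\D(C)\simeq\lim_\sigma\lim_k(p_*\cW)(\st\,\sigma)$. Passing to stalks at $b\in\sigma$ identifies the map $U_\sigma\to\lim_k(p_*\cW)(\st\,\sigma)$ with $M-C_b\to\D(C_b)$. This is an equivalence by Theorem \ref{thm:surface}.

(2) The natural map $P_mU_\sigma\to(P_m\cU)(\st\,\sigma)$ is an equivalence, since both sides map by equivalences to $P_m(M-C_b)$. Proposition \ref{prop:limit} then gives
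\[
\D(C)\simeq\lim_m\lim_\sigma P_mU_\sigma\simeq\lim_\sigma U_\sigma^\wedge .
\]
If the gaps are nilpotent, then $U_\sigma\simeq U_\sigma^\wedge$ by Theorem \ref{thm:completion} and (C3).

The last claim follows from Proposition \ref{prop:invariance}.
\end{proof}

\section{Computation}
Corollary \ref{cor:two} suggests that existence can be read from pairs of covered points. We make this explicit for $M=\R^n$ with $n\geqslant2$. Cohomology is real \v{C}ech cohomology, and $u$ is an integral generator of $H^{n-1}S^{n-1}$.

Let $A\subset\R^n$ be compact. Its \textit{Gauss class}
\[
\gamma\in H^{n-1}(A\times A-\Delta)
\]
is the pullback of $u$ along $(c,c')\mapsto(c-c')/|c-c'|$. For $a\in H^{n-1}A$, the class $a\times1-1\times a$ vanishes on $\Delta$. Restriction to $\Delta$ is surjective in every degree, so this class lifts uniquely to
\[
da\in H^{n-1}(A\times A,\Delta)=H^{n-1}_c(A\times A-\Delta).
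\]
Define $\delta(a)\in H^{2n-2}(A\times A)$ to be the image of $\epsilon\,\gamma\smile da\in H_c^{2n-2}(A\times A-\Delta)$, where $\epsilon$ is a sign, depending only on $n$ and $u$, that is fixed below. The map $\delta$ is linear and is natural for inclusions of compact sets. It depends only on the abstract space $A$ and the class $\gamma$.

For $x\notin A$, let $\lambda_x\in H^{n-1}A$ be the pullback of $u$ along $c\mapsto(c-x)/|c-x|$. It depends only on the component of $x$ in $\R^n-A$. By classical Alexander Duality, the classes of the bounded components form a basis of $H^{n-1}A$.

\begin{lem}\label{lem:quadratic}
For a suitable sign $\epsilon$, the nonzero solutions of $\delta(a)=a\times a$ are exactly the classes $\lambda_x$ of the bounded components of $\R^n-A$.
\end{lem}
\begin{proof}
First let $A$ be the unit sphere $S$, and use integer coefficients. The space $S\times S-\Delta$ is an oriented $\R^{n-1}$-bundle over $S$, with section $c\mapsto(c,-c)$. The class $\gamma$ restricts to $u$ on this section. The class $du$ generates $H^{n-1}(S\times S,\Delta)\cong\Z$, so up to sign it is the Thom class. Hence $\gamma\smile du$ generates the top compactly supported cohomology, and its image in $H^{2n-2}(S\times S)$ is $\pm u\times u$. Choose $\epsilon$ so that $\delta(u)=u\times u$.

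For general $A$ and $x\notin A$, choose a closed spherical shell centered at $x$ that contains $A$. The shell deformation retracts to a concentric sphere. By naturality, $\delta(\lambda_x)=\lambda_x\times\lambda_x$ holds on the shell, and hence on $A$.

Write $a=\sum_ic_i\lambda_i$ in the basis given by the bounded components. Then
\[
\delta(a)=\sum_ic_i\,\lambda_i\times\lambda_i,\qquad a\times a=\sum_{i,j}c_ic_j\,\lambda_i\times\lambda_j .
\]
The classes $\lambda_i\times\lambda_j$ are linearly independent by the K\"unneth formula. So $\delta(a)=a\times a$ if and only if $c_i^2=c_i$ for all $i$ and $c_ic_j=0$ for all $i\neq j$.
\end{proof}

\begin{thm}\label{thm:quadratic}
Let $C\subset\R\times\R^n$ be closed and proper over $\R$. There is an evasion path through bounded gaps if and only if some $a\in H^{n-1}C$ has restrictions $a_t\in H^{n-1}C_t$ that satisfy
\[
a_t\neq0,\qquad\delta(a_t)=a_t\times a_t\qquad\text{for all }t\in\R .
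\]
\end{thm}
\begin{proof}
Given such a path $s$, let $a$ be the pullback of $u$ along $(t,c)\mapsto(c-s(t))/|c-s(t)|$. Then $a_t=\lambda_{s(t)}$, and Lemma \ref{lem:quadratic} applies.

Conversely, each $a_t$ is the class of a unique bounded gap $V_t$ [Lemma \ref{lem:quadratic}]. Fix $t$ and $x\in V_t$. For a small interval $J$ around $t$, the point $x$ lies outside $C_{t'}$ for all $t'\in J$, so $\lambda_x$ is defined on the part of $C$ over $J$. By properness and the continuity of \v{C}ech cohomology, it agrees with $a$ there after we shrink $J$. Hence $x\in V_{t'}$ for all $t'\in J$. So $t\mapsto V_t$ is a section of $\pi_0\cU$, and it lifts to $\cU$ by (S1).
\end{proof}

To apply this to a coverage pair over $\R$ in the sense of \cite{GK}, intersect each $C_t$ with a closed ball that varies continuously with $t$ and whose interior contains the closure of the uncovered region. The bounded gaps of the result are the original gaps. In each fiber, the positive cone of \cite{GK} is dual to the cone spanned by these gaps, so it is spanned by the nonzero solutions of the quadratic equation.

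\section{Examples}

\begin{eg}\label{eg:one}
For nonempty $A$, the space $R_1(A)$ is the cone on $A$. If $M=\R^n$, recording the direction from the evader to the active pursuer gives
\[
\D_1(A)\simeq\mathrm{Map}(A,S^{n-1}).
\]
The map $\R^n-A\to\D_1(A)$ is Borsuk's map, which underlies Alexander and Spanier--Whitehead Duality. This stage depends only on the homotopy type of $A$. For $A=S^{n-1}$ and $n\geqslant2$ it has infinitely many components, although the complement has two.
\end{eg}

\begin{eg}
One pursuer does not suffice in Corollary \ref{cor:two}. Start with a straight open tube in $\R\times S^n$, for $n\geqslant2$. Bend it by a compactly supported ambient isotopy until it doubles back in time and has no section. Let $C$ be the complement of the bent tube. Undoing the isotopy shows that the projection $C\to S^n$ is homotopic to a map missing a disc, so it is null-homotopic. The space $R_1(C)$ is the mapping cylinder of $C\to\R$. Place the evader at the antipode of the active pursuer, and use the null-homotopy to extend this rule over the cylinder. The result is a $1$-strategy, but there is no evasion path.
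\end{eg}

\begin{eg}
Let $A$ be a wedge of two circles, and let $a,b\in H^1A$ be the dual basis. Embed both circles in the plane counterclockwise. If they lie side by side, the nonzero solutions of the quadratic equation are $a$ and $b$, and $\delta(b)=b\times b$. If the second lies inside the first, the nonzero solutions are $a$ and $a+b$, and
\[
\delta(b)=b\times b+a\times b+b\times a .
\]
So the Gauss class records on which side of a wall a loop is attached. This is the information that the \v{C}ech complex misses in the examples of \cite{AC}.
\end{eg}

\begin{eg}\label{eg:knot}
Let $K\subset S^3$ be a trefoil. Its complement admits a homology equivalence to $S^1$, so $\D(K)\simeq S^1$ by Theorem \ref{thm:duality}. Pulling the knotted arc tight is a homotopy through topological embeddings from $K$ to the unknot. It is in particular a formal isotopy. The two complements have different fundamental groups. Hence no construction based on the formal isotopy class can recover every complement, or every space of evasion paths, when $n=3$.
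\end{eg}

\section{Concluding remarks}
\begin{enumerate}
\item A formal isotopy class is free of coordinates, but it is global information, since it involves distant pursuers. We do not claim that short-range sensors can measure it. For existence, Theorem \ref{thm:quadratic} reduces what must be measured to the Gauss classes of the fibers.
\item When $n\geqslant3$ and some gaps are not nilpotent, we recover the limit of the completed diagram. We do not claim that this limit is the completion of $\Ev(C)$.
\item Two pursuers decide evasion over a line. We have no explicit bound on the number needed over a base of dimension $q\geqslant2$. For simply connected gaps, such a bound should come from a quantitative form of Theorem \ref{thm:completion}.
\item The isotopy in Example \ref{eg:knot} is not available for a thickened knot. Whether the formal isotopy class of a solid torus in $S^3$ determines its complement is a question akin to whether finite type invariants distinguish knots.
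\end{enumerate}

\appendix
\section{Sheaves of sections}
Let $Y$ be a base and let $W\subset Y\times M$ be open. For open $O\subset Y$, let $\cW(O)$ be the Kan complex whose $j$-simplices are the maps $s:\Delta^j\times O\to M$ with $(y,s(t,y))\in W$ for all $t$ and $y$.

\begin{lem}\label{lem:sections}
The presheaf $\cW$ is a sheaf with stalks $W_y$, and its formation commutes with pullback along maps of bases. Restriction of sections from $Y$ to a closed subspace $Y'$ is a Kan fibration.
\end{lem}
\begin{proof}
Every open cover of $O$ is numerable. So the realization of its \v{C}ech nerve maps to $O$ by a fiberwise homotopy equivalence over $O$ \cite[Proposition 4.1 and its proof]{Se}. Taking maps to $W$ over $O$ gives the sheaf condition.

Since $M$ is an absolute neighborhood retract and $W$ is open, a partial section defined on a closed subset of $\Delta^j\times O$ extends to a neighborhood of that subset. Apply this to $(\partial\Delta^j\times O)\cup(\Delta^j\times\{y\})$. The neighborhood contains $\Delta^j\times O'$ for a smaller open set $O'\ni y$. So evaluation $\colim_{O\ni y}\cW(O)\to W_y$ is a trivial Kan fibration. Compatibility with pullback follows from (S1).

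For the last claim, a horn inclusion is homeomorphic to $D\times\{0\}\subset D\times[0,1]$ for a disc $D$. Extend a given partial section from $(D\times\{0\}\times Y)\cup(D\times[0,1]\times Y')$ to a partial section $H$ on a neighborhood. That neighborhood contains $D\times[0,1]\times O$ for some open $O\supset Y'$. Choose a continuous $\phi:Y\to[0,1]$ equal to $1$ on $Y'$ and to $0$ outside $O$. Then $(d,t,y)\mapsto H(d,\phi(y)t,y)$ is the required extension.
\end{proof}

\begin{lem}\label{lem:homotopy}
Let $H:Y\times[0,1]\to Y'$ be a map of bases, and let $\cF$ be a sheaf on $Y'$ that is locally constant along each track of $H$. Then the restrictions
\[
\Gamma(Y\times[0,1];H^*\cF)\to\Gamma(Y;H_i^*\cF),\qquad i=0,1,
\]
are equivalences. If moreover $Y=Y'$, $H_0=\id$, and $H_1$ is an embedding, then the restriction $\Gamma(Y;\cF)\to\Gamma(H_1Y;\cF)$ is an equivalence.
\end{lem}
\begin{proof}
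Let $q:Y\times[0,1]\to Y$ be the projection, which is proper. By (S2), the map $q_*H^*\cF\to H_i^*\cF$ is given on each stalk by evaluating a locally constant sheaf on $[0,1]$ at an endpoint. So it is an equivalence by (S1). For the second claim, the pullback $\Gamma(Y;\cF)\to\Gamma(Y\times[0,1];H^*\cF)$ is inverse to the restriction at $0$. Its composite with the restriction at $1$ is the map in question.
\end{proof}

\begin{lem}\label{lem:stars}
Let $B$ be a finite-dimensional, locally finite simplicial complex, and let $\cF$ be a sheaf that is locally constant on each open simplex. Then $\Gamma(B;\cF)\simeq\lim_\sigma\cF(\st\,\sigma)$, and $\cF(\st\,\sigma)\to\cF_b$ is an equivalence for every $b\in\sigma$.
\end{lem}
\begin{proof}
The first claim is descent for the cover by open stars of vertices, whose nonempty finite intersections are the sets $\st\,\sigma$. For the second, consider the isotopy $y\mapsto b+\lambda(y-b)$ of $\st\,\sigma$, for $0<\lambda\leqslant1$. Each track stays in one open simplex, and the images form a neighborhood basis of $b$. Apply Lemma \ref{lem:homotopy} and let $\lambda\to0$.
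\end{proof}

\begin{thebibliography}{99}
\bibitem{AC} H.~Adams and G.~Carlsson, \textit{Evasion paths in mobile sensor networks}, Int. J. Robot. Res. 34 (2015), 90--104.
\bibitem{AJ} G.~Arone and A.~Jin, \textit{Applying calculus of functors to the evasion path problem}, preliminary report, AMS meeting abstract 1163-55-1663.
\bibitem{AK} G.~Arone and M.~Kankaanrinta, \textit{A functorial model for iterated Snaith splitting with applications to calculus of functors}, in Stable and Unstable Homotopy, Fields Inst. Commun. 19, AMS, 1998.
\bibitem{BK} A.~K. Bousfield and D.~M. Kan, \textit{Homotopy Limits, Completions and Localizations}, Lecture Notes in Math. 304, Springer, 1972.
\bibitem{Ca} G.~Carlsson, \textit{Cup products in motion planning and coverage problems}, Clay Lecture, Fields Institute, June 2020.
\bibitem{CF} G.~Carlsson and B.~Filippenko, \textit{The space of sections of a smooth function}, arXiv:2006.12023.
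\bibitem{CFM} G.~Carlsson, B.~Filippenko, and W.~Mackey, \textit{Evasion paths by homotopy limits}, arXiv:2211.05856.
\bibitem{dSG} V.~de~Silva and R.~Ghrist, \textit{Coordinate-free coverage in sensor networks with controlled boundaries via homology}, Int. J. Robot. Res. 25 (2006), 1205--1222.
\bibitem{El} R.~Eldred, \textit{Cosimplicial models for the limit of the Goodwillie tower}, Algebr. Geom. Topol. 13 (2013); arXiv:1108.0114.
\bibitem{GK} R.~Ghrist and S.~Krishnan, \textit{Positive Alexander duality for pursuit and evasion}, SIAM J. Appl. Algebra Geom. 1 (2017); arXiv:1507.04741.
\bibitem{G2} T.~G. Goodwillie, \textit{Calculus II: Analytic functors}, $K$-Theory 5 (1992), 295--332.
\bibitem{G3} T.~G. Goodwillie, \textit{Calculus III: Taylor series}, Geom. Topol. 7 (2003), 645--711.
\bibitem{Ji} H.~Jin, \textit{Embedding calculus, Goodwillie calculus and link invariants}, arXiv:2511.04582.
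\bibitem{KK1} M.~Krannich and A.~Kupers, \textit{Embedding calculus for surfaces}, Algebr. Geom. Topol. 24 (2024).
\bibitem{KK2} M.~Krannich and A.~Kupers, \textit{Pontryagin--Weiss classes and a rational decomposition of spaces of homeomorphisms}, arXiv:2504.20265.
\bibitem{HTT} J.~Lurie, \textit{Higher Topos Theory}, Ann. of Math. Stud. 170, Princeton University Press, 2009.
\bibitem{HA} J.~Lurie, \textit{Higher Algebra}, 2017.
\bibitem{Ne} M.~Nervo, \textit{An abelian model for the Goodwillie tower of the circle}, arXiv:2609.31269.
\bibitem{Se} G.~Segal, \textit{Classifying spaces and spectral sequences}, Publ. Math. IH\'ES 34 (1968), 105--112.
\bibitem{Ti} S.~Tillmann, \textit{Occupants in simplicial complexes}, Algebr. Geom. Topol. 19 (2019).
\bibitem{TW} S.~Tillmann and M.~S. Weiss, \textit{Occupants in manifolds}, in Manifolds and $K$-Theory, Contemp. Math. 682, AMS, 2017; arXiv:1503.00498.
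\bibitem{We} M.~Weiss, \textit{Embeddings from the point of view of immersion theory: Part I}, Geom. Topol. 3 (1999), 67--101.
\end{thebibliography}

\end{document}
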